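# Confined run-and-tumble model with boundary aggregation: the optimal rate of convergence to the confined Fokker–Planck model, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propelled particles moving between two parallel plates accumulate on the plates. Fu, Liang, Perthame and Tang described this by a confined run-and-tumble model (CRTM). For tumbles of size $\varepsilon$ and frequency $\varepsilon^{-2}$, they showed that subsequences of solutions converge weakly to a solution of the confined Fokker–Planck model (CFPM). We determine the exact order of this approximation. For nondegenerate kernels depending smoothly on position and orientation, and for arbitrary initial measures, the error in total variation is $O(\varepsilon^{3/2})$, uniformly for $t\ge t_0>0$. The exponent $3/2$ is optimal for every such kernel. We also prove that both models converge exponentially to their steady states, uniformly in $\varepsilon$, and that the stationary wall density of the CFPM vanishes like a square root at tangential orientations.

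## 1. Introduction

Bacteria such as *E. coli* alternate straight runs with random reorientations. A cell that meets a wall stays there until its orientation points back into the fluid, so a positive fraction of the population lies on the boundary. At the population level, this gives a bulk density coupled to one density on each wall. When the orientation diffuses, the resulting system is the CFPM [2, 3, 4]. When it jumps, it is the CRTM of Fu, Liang, Perthame and Tang [1].

Two convergence results are given in [1]. First, taking the existence of a steady state for granted, solutions dominated by a multiple of it converge to it weakly. Second, for small and frequent tumbles, a subsequence of solutions converges weakly-$*$ on bounded time intervals to a solution of the CFPM. Neither result has a rate.

Several related problems have been studied since. Continuum limits and mixing for jamming particles with finitely many velocities are treated in [5], vanishing translational diffusion in [6, 7], and curved walls in [8]. Closest to this paper, Tzella, Loghin, Needham and Vanneste [9] considered a question raised in [2]: how singular is the CFPM at the *turning points*, where the orientation is tangent to the wall? From a similarity solution and numerical computations, they found that the stationary wall density vanishes there like a square root. Without walls, approximation of diffusions in total variation is well developed [10, 11, 12]. We know of no rate for the limit from the CRTM to the CFPM.

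We prove that, for kernel profiles independent of $\varepsilon$, the solutions and steady states of the two models satisfy
$$\sup_{t\ge t_0}\|n^\varepsilon(t)-n(t)\|_{TV}\le C(t_0)\varepsilon^{3/2},\qquad c\,\varepsilon^{3/2}\le\|m^\varepsilon-m\|_{TV}\le C\varepsilon^{3/2}.$$
The kernel may depend on position and orientation, and may be different on each wall. A Taylor expansion would suggest the order $\varepsilon^2$. It fails near the turning points, in a region of size $\varepsilon^3\times\varepsilon$ that carries mass $\varepsilon^{3/2}$. We also prove the square-root law of [9], as a two-sided bound and for variable coefficients.

The proof adapts several known ideas. Our barriers are built from the self-similar solutions used by Hwang, Jang and Velázquez [13]. The expansion at the turning points uses the compactness method of Avellaneda and Lin [14]; blow-up arguments at kinetic boundaries appear in [15, 16]. Splitting the error between smooth test functions and smooth densities goes back to Bally and Talay [10].

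Section 2 presents the models and the main theorem. Section 3 contains regularity estimates that are uniform in $\varepsilon$. The Fokker–Planck limit on bounded time intervals is proved in Section 4. Section 5 treats long times and optimality, and Section 6 concludes. An estimate for the model without walls is proved in the Appendix.

## 2. The confined models

Let $S=[-L,L]\times\mathbb T$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. The *bulk* is $\{|y|<L\}$. The *walls* are $W_\pm=\{y=\pm L,\ \pm\sin\theta\ge0\}$, and $W=W_+\cup W_-$. The four endpoints of $W$ are the turning points, and $W$ without them is the *open wall*. A triple of densities $(n,n_+,n_-)$ is identified with one measure on $S$. We write $\|\cdot\|$ for the total variation norm of a measure, the supremum norm of a function, and the corresponding operator norm.

**The CRTM.** Set
$$J_\varepsilon\phi=\frac1{\varepsilon^2}\int_{-1}^1K_\varepsilon(y,\theta,z)\,[\phi(y,\theta+\varepsilon z)-\phi(y,\theta)]\,dz,\qquad D_\varepsilon=\frac12\int_{-1}^1z^2K_\varepsilon\,dz .$$
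Define $J_{\varepsilon\pm}$ and $D_{\varepsilon\pm}$ in the same way from the wall kernels $K_{\varepsilon\pm}(\theta,z)$. With $n_\pm$ extended by zero, the scaled model of [1] is
$$\begin{cases}\partial_tn+V\sin\theta\,\partial_yn=J_\varepsilon^*n,&|y|<L,\\ \partial_tn_\pm=J_{\varepsilon\pm}^*n_\pm+V|\sin\theta|\,n(t,\pm L,\theta),&\pm\sin\theta>0,\\ V|\sin\theta|\,n(t,\pm L,\theta)=J^*_{\varepsilon\pm}n_\pm,&\pm\sin\theta<0.\end{cases}$$
Its solution with initial datum $\mu$ is the law $\mu P_t^\varepsilon$ of the piecewise deterministic process $Z_t=(Y_t,\Theta_t)$ with generator
$$A_\varepsilon=V\sin\theta\,\partial_y+J_\varepsilon\ \text{ off }W,\qquad A_\varepsilon=J_{\varepsilon\pm}\ \text{ on }W_\pm.\tag{2.1}$$

**The CFPM.** Let $A_0$ be (2.1) with $D(y,\theta)\partial_\theta^2$ and $D_\pm(\theta)\partial_\theta^2$ in place of $J_\varepsilon$ and $J_{\varepsilon\pm}$. We test the bulk and wall equations against the same function and add them, as in [2, 9]. Thus a *weak solution* is a family of probability measures with
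$$\langle n(t),\phi\rangle=\langle\mu,\phi\rangle+\int_0^t\langle n(s),A_0\phi\rangle\,ds\qquad\text{for all }\phi\in C^2(S).\tag{2.2}$$

**Assumption 2.1.** The coefficients are defined for $(y,\theta)\in\mathbb R\times\mathbb T$ and satisfy the following.

- (A1) $K_\varepsilon$ and $K_{\varepsilon\pm}$ are nonnegative, measurable and even in $z$.
- (A2) $K_\varepsilon,K_{\varepsilon\pm},D,D_\pm$ and each of their derivatives in $(y,\theta)$ are bounded, uniformly in $z$ and $\varepsilon$.
- (A3) $D_\varepsilon,D_{\varepsilon\pm},D,D_\pm$ take values in a fixed interval $[\lambda,\Lambda]$ with $\lambda>0$.

These are the structural assumptions of [1], together with smoothness and nondegeneracy. No regularity in $z$ is required. Put
$$\omega=\varepsilon^{3/2}+\|D_\varepsilon-D\|_{C^2(S)}+\sum_\pm\|D_{\varepsilon\pm}-D_\pm\|_{C^2(W_\pm)}.$$
If $D,D_\pm$ are the pointwise limits of $D_\varepsilon,D_{\varepsilon\pm}$, as in [1], then $\omega\to0$ by (A2). If moreover the second moments do not depend on $\varepsilon$, as for the example $k(y,\theta)(1-|z|)$ of [1], then $\omega=\varepsilon^{3/2}$.

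A weak solution is constructed as follows. The Skorokhod reflection map $\Gamma$ on $[-L,L]$ is Lipschitz in the uniform norm [17]. Hence
$$d\Theta=\sqrt{2D(Y,\Theta)}\,dB,\qquad Y=\Gamma\Big(Y_0+\int_0^\cdot V\sin\Theta_s\,ds\Big)$$
has a unique strong solution, and $\dot Y=\mathbf 1_{S\setminus W}V\sin\Theta$ almost everywhere. Run this process at speed $D_\pm(\theta)/D(\pm L,\theta)$ while it is on $W_\pm$. The result is a continuous strong Markov process. We call its semigroup $P_t=P_t^0$. By Itô's formula, $\mu P_t$ satisfies (2.2).

**Theorem 2.2.** *Under Assumption 2.1, for every probability measure $\mu$ on $S$, the unique weak solution of the CFPM is $\mu P_t$. There are $c,C,\kappa,\omega_0>0$, independent of $\varepsilon$ and $\mu$, such that the following hold when $\omega\le\omega_0$.*

*(i) For every $t_0>0$ there is $C(t_0)$, independent of $\varepsilon$ and $\mu$, with*
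$$\sup_{t\ge t_0}\|\mu P^\varepsilon_t-\mu P_t\|\le C(t_0)\,\omega .$$

*(ii) The two models have unique steady states $m^\varepsilon$ and $m$ of mass one, and*
$$\|\mu P_t^\varepsilon-m^\varepsilon\|+\|\mu P_t-m\|\le Ce^{-\kappa t}.$$

*(iii) The steady states satisfy $c\,\varepsilon^{3/2}\le\|m^\varepsilon-m\|\le C\omega$.*

*(iv) The wall densities of $m$ satisfy $c|\sin\theta|^{1/2}\le m_\pm(\theta)\le C|\sin\theta|^{1/2}$.*

The restriction $t_0>0$ is necessary. If $\mu$ is a Dirac mass in the bulk, then $\mu P_t^\varepsilon$ has an atom whose mass tends to one as $t\to0$, while $\mu P_t$ has a density. By (iv), the fluxes $\partial_\theta(D_\pm m_\pm)$ in the pointwise boundary conditions of [1, 3] cannot be finite at the turning points. This is why we use (2.2).

**Notation.** For bounded Borel functions $U,g$ and $\varepsilon\ge0$, we write $A_\varepsilon U=g$ if $P^\varepsilon_tU-U=\int_0^tP^\varepsilon_sg\,ds$ everywhere. Then $U$ is the resolvent of a bounded function, and $U(Z_t)-\int_0^tg(Z_s)ds$ is a right-continuous martingale.

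A function $u$ is *regular* if there are bounded functions $u_0=u,u_1,\dots$ with $A_0u_j=u_{j+1}$. A signed measure $\nu$ is *regular* if there are finite signed measures $\nu_0=\nu,\nu_1,\dots$ with $\nu_jP_t-\nu_j=\int_0^t\nu_{j+1}P_s\,ds$. In that case
$$\nu_j=\int_0^\infty e^{-s}(\nu_j-\nu_{j+1})P_s\,ds,\qquad\langle\nu_j,A_0\phi\rangle=\langle\nu_{j+1},\phi\rangle\quad(\phi\in C^2(S)).\tag{2.3}$$
Set $\|u\|_k=\sum_{j\le k}\|u_j\|$, and define $\|\nu\|_k$ likewise. The semigroup $P_t$ contracts these norms, and the orbits of regular elements are smooth in time for each of them.

Smooth densities with compact support in the bulk or in the open wall are regular, with $\nu_1$ given by the formal adjoint. Indeed, a particle started in the support leaves that open set before time $t$ with probability $o(t)$.

## 3. Regularity estimates

In this section $\varepsilon\ge0$ is small, and the value $\varepsilon=0$ is included.

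### 3.1 Smoothing

We begin with the model without walls.

**Lemma 3.1.** *On a fixed two-dimensional torus, let $K_\varepsilon$ satisfy Assumption 2.1, and let $b(\theta)$ be smooth with $|b'|+|b''|\ge c_0>0$. Let $Q^\varepsilon_t$ and $Q_t$ be generated by $b\partial_y+J_\varepsilon$ and $b\partial_y+D_\varepsilon\partial_\theta^2$. For $0<h\le1$, the operator $Q_h$ has a kernel $q_h$, smooth in both variables, and*
$$\|q_h\|_{C^l}\le C_lh^{-N_l}\quad(l\ge0),\qquad\|Q_h^\varepsilon-Q_h\|\le C\varepsilon h^{-N_0}.$$
*The constants depend only on the torus, $c_0$ and the bounds on the coefficients.*

The first estimate is the Kusuoka–Stroock bound under a uniform Hörmander condition [18, Corollary 3.25]. The second is proved in the Appendix. To apply the lemma locally, we make a kernel periodic by interpolating it with a constant kernel outside the region of interest. Taking a kernel independent of $y$ gives the same estimates for the angular motion on a wall.

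**Lemma 3.2.** *For every $k$ there are $\alpha,N>0$ with the following property. Let $\tau\in(0,1]$, let $\eta>0$ be small depending on $\tau$, and let $\varepsilon\le\eta^N$. For every probability measure $\mu$ there is a regular measure $\nu$ with*
$$\|\mu P_\tau^\varepsilon-\nu\|\le C_\tau\eta^\alpha,\qquad\|\nu\|_k\le C\eta^{-N}.$$

*Proof.* Put $s=\tau-t+\eta^2$, $\alpha=\lambda/\Lambda$ and
$$G(t,\theta)=(\eta^2/s)^{\alpha/2}\sum_{j\in\mathbb Z}e^{-(\theta-j\pi)^2/(4\Lambda s)}.$$
Differentiation gives $\partial_tG+d\,\partial_\theta^2G\le0$ for all $d\in[\lambda,\Lambda]$. Hence $(\partial_t+A_\varepsilon)G\le C\varepsilon^2\eta^{-4}$, and Dynkin's formula yields $\mathbb P(|\sin\Theta_\tau|\le3\eta)\le C_\tau\eta^\alpha$.

The lifted angle is a martingale whose bracket grows at rate at most $2\Lambda$. By Doob's inequality, outside an event of probability $C_\tau\eta^\alpha$, the function $\sin\Theta$ has constant sign and modulus at least $2\eta$ on $[\tau-\eta^3,\tau]$. A particle that reaches $W$ during this interval then stays there.

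Let $h=\eta^{3N_0+4}$. On the event just described, a particle that is off $W$ at time $\tau-h$ has moved freely since time $\tau-\eta^3$. By Lemma 3.1, the probability that it does so and ends within $2Vh$ of $y=\pm L$ is at most $C(h+\varepsilon)\eta^{-3N_0}\le C\eta$. So, up to probability $C_\tau\eta^\alpha$, the point $Z_{\tau-h}$ lies in
$$\{|y|\le L-2Vh\}\quad\text{or}\quad W\cap\{|\sin\theta|\ge2\eta\}.$$

From the first set, the law after time $h$ is given by $Q_h^\varepsilon$. Replace it by $q_h$, which is supported in $|y|\le L-Vh$. From the second set, replace the law by the angular diffusion kernel, cut off smoothly between $|\sin\theta|=\eta$ and $\eta/2$. These replacements cost at most $C(\varepsilon h^{-N_0}+h\eta^{-2})$.

Integrating against the law of $Z_{\tau-h}$ gives smooth densities with compact support in the bulk and the open wall. Their derivatives are bounded by powers of $1/\eta$, so it suffices to take $N$ large. ∎

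**Corollary 3.3.** *For $t>0$, the function $P_tf$ and the measure $\mu P_t$ are regular, with $\|P_tf\|_k\le C_{k,t}\|f\|$ and $\|\mu P_t\|_k\le C_{k,t}\|\mu\|$.*

*Proof.* Lemma 3.2 with $\varepsilon=0$, $k=1$ and $\eta=h^{1/(2N)}$ gives $\|P_\tau(I-P_h)\|\le C_\tau h^\beta$, where $\beta>0$ does not depend on $\tau$. Let $M_h=\int\chi(s)P_{hs}ds$ for a probability density $\chi\in C_c^\infty(0,1)$. The operators commute, so
$$\|P_{n\tau}(I-M_h)^n\|\le Ch^{n\beta}.$$
Thus $R_h=P_{n\tau}[I-(I-M_h)^n]$ converges to $P_{n\tau}$ at rate $h^{n\beta}$. It contains the factor $M_h$, so $\|\partial_t^jR_hP_t\|\le C_jh^{-j}$ for every $j$.

Interpolating these two bounds for $(R_h-R_{h/2})P_t$, with a sufficiently high derivative, shows that its $j$-th time derivative is summable over dyadic $h$ whenever $j<n\beta$. Hence $t\mapsto P_{n\tau+t}$ is $C^j$ in operator norm. Since $n$ and $\tau$ are arbitrary, the result follows. ∎

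### 3.2 Estimates at the turning points

Near a turning point $(y_0,\theta_0)$ we use the coordinates $x=|y-y_0|/V$ and $v=\pm(\theta-\theta_0)$. The sign is chosen so that $W=\{x=0,\ v\le0\}$, and the transport term is then $\sin v\,\partial_x$. Let
$$r=(x^2+v^6)^{1/6},\qquad B_R=\{r<R\}.$$
Fix a small $r_0$, and set $r=r_0$ outside the four sets $B_{r_0}$. Homogeneity refers to the dilation $(x,v)\mapsto(R^3x,Rv)$. In the dilated variables, with time unit $R^2$, the jump size is $\varepsilon/R$ and the transport speed is $\sin(Rv)/R$.

**Lemma 3.4.** *Let $O'\Subset O$ be relatively open subsets of $S$ containing no turning point. For every $l$ there is $k$ such that regular functions and measures satisfy*
$$\|u\|_{C^l(O')}\le C\sum_{j\le k}\sup_O|u_j|,\qquad\|p\|_{C^l(O')}+\|p_\pm\|_{C^l(O'\cap W_\pm)}\le C\sum_{j\le k}|\nu_j|(O).$$
*Here $p,p_\pm$ are the bulk and wall densities of $\nu$. Moreover, $p=0$ on $\{|y|=L\}\setminus W$, and the densities of $\nu_1$ are*
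$$-V\sin\theta\,\partial_yp+\partial_\theta^2(Dp),\qquad V|\sin\theta|\,p(\pm L,\theta)+(D_\pm p_\pm)''.\tag{3.1}$$
*The estimates are local, and hold uniformly for the dilated operators on $\{1/2<r<2\}$.*

*Proof.* In the bulk, the process coincides for a short time with the free diffusion. So $A_0u_j=u_{j+1}$ and $A_0^*\nu_j=\nu_{j+1}$ hold in distributions, and $u_j=\lim_{t\to0}P_tu_j$ is continuous. By Hörmander's subelliptic estimate [19], a right-hand side in $H^s_{loc}$ gives a solution in $H^{s+\delta}_{loc}$, for a fixed $\delta>0$. Descending from $j=k$ gives the interior bounds. On the open wall we argue in the same way with $D_\pm u_j''=u_{j+1}$.

Near a boundary point with $\sin\theta\neq0$, both equations are uniformly parabolic with $\pm y$ as time, and the $L^p$ and Schauder estimates of [20] apply.

For $u_j$, the wall is the initial line. The smooth wall values are attained continuously, because a nearby particle reaches $W$ in a short time. The rest of the boundary is a final line, up to which the interior parabolic estimates hold. There the identity $u_j=\lim P_tu_j$ identifies the boundary values.

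For $\nu_j$, the wall is the final line. Across the rest of the boundary, the extension by zero solves the bulk equation, by (2.3). It is therefore smooth and vanishes on that boundary. Integration by parts in (2.3) now gives (3.1), and the wall equation gives the bounds on $p_\pm$.

Under dilation, the coefficients stay bounded in $C^\infty$ and Hörmander's condition stays uniform. ∎

Next we construct barriers for $\mathcal L=v\partial_x+\partial_v^2$ on $H=\{x\ge0\}\setminus\{0\}$.

**Lemma 3.5.** *There are $\psi_0,\psi_-,\psi_+\in C^\infty(H)$, homogeneous of degrees $1/2$, $\gamma_-=1/4$ and $\gamma_+=3/4$, such that*

- *$\mathcal L\psi_0=0$, with $\psi_0=0$ on $W$ and $\psi_0>0$ off $W$;*
- *$\mathcal L\psi_\pm\ge cr^{\gamma_\pm-2}$ in $H$, and $\partial_v^2\psi_\pm\ge cr^{\gamma_\pm-2}$ on $W$.*

*Proof.* For $0<\gamma<1$ let
$$\varphi_\gamma=(9x)^{\gamma/3}\,\mathsf U\Big(-\frac\gamma3,\frac23,\frac{v^3}{9x}\Big).$$
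Tricomi's function $\mathsf U(a,2/3,s)$ is an entire function of $s^{1/3}$, and we use the real cube root. Kummer's equation gives $\mathcal L\varphi_\gamma=0$. The connection formula and asymptotic expansions in [21, (13.2.42), §13.7] show that $\varphi_\gamma\in C^\infty(H)$ and
$$\varphi_\gamma(0,v)=v^\gamma\quad(v>0),\qquad\varphi_\gamma(0,v)=2\sin\frac{\pi(1-2\gamma)}6\,|v|^\gamma\quad(v<0).\tag{3.2}$$

For $\gamma\le1/2$, the function $F=\varphi_\gamma(1,\cdot)$ is positive. For $v\geq0$ this follows from $\mathsf U(a,\frac23,s)=s^{1/3}\mathsf U(a+\frac13,\frac43,s)$, the integral representation of $\mathsf U$, and $\mathsf U(a,\frac23,0)=\Gamma(\frac13)/\Gamma(a+\frac13)$. For $v<0$, the equation $3F''-v^2F'+\gamma vF=0$ excludes a negative minimum, and $\liminf_{v\to-\infty}F\ge0$. Thus $F\ge0$. A zero would be a double zero, which is impossible.

Take $\psi_0=\varphi_{1/2}$. For $\gamma=\gamma_\pm$ and $q=8\gamma$,
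$$\mathcal L(\varphi_{1/8}^q)=q(q-1)\varphi_{1/8}^{q-2}(\partial_v\varphi_{1/8})^2\ge0 .$$
By analyticity and (3.2), this vanishes only on finitely many curves $v=\eta_ix^{1/3}$. Choose $G\in C_c^\infty(\mathbb R)$ with $G=G'=0$ and $G''=1$ at each $\eta_i$. Adding a small multiple of $x^{\gamma/3}G(vx^{-1/3})$ to $\varphi_{1/8}^q$ gives a homogeneous function $\rho_\gamma$ with $\mathcal L\rho_\gamma\ge cr^{\gamma-2}$.

By (3.2), $-\varphi_{1/4}$ and $\varphi_{3/4}$ have positive second derivative on $W$. So $\psi_\pm=\pm\varphi_{\gamma_\pm}+\delta\rho_{\gamma_\pm}$ has the required properties for small $\delta>0$. ∎

When using these barriers, we multiply $x$ by the value $d$ of the bulk diffusion coefficient at the turning point. This changes $r$ by a bounded factor. For $\psi$ smooth and homogeneous of degree $\gamma$, and $r\ge2\varepsilon$, Taylor's formula and (A1) then give
$$A_\varepsilon\psi=\begin{cases}d\,\mathcal L\psi&\text{off }W\\ D_{\varepsilon\pm}\partial_v^2\psi&\text{on }W\end{cases}\quad+\ O\big((r+\varepsilon^2r^{-2})\,r^{\gamma-2}\big).\tag{3.3}$$

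We glue barriers with a smoothed maximum $\mathfrak m(a,b)\ge\max(a,b)$. It is convex and nondecreasing, satisfies $\partial_a\mathfrak m+\partial_b\mathfrak m=1$, and equals the maximum when $|a-b|$ exceeds a chosen small number. By convexity,
$$A_\varepsilon\mathfrak m(f,g)\ge\partial_a\mathfrak m\,A_\varepsilon f+\partial_b\mathfrak m\,A_\varepsilon g.$$
The smoothed minimum satisfies the reverse inequality.

**Lemma 3.6.** *For every starting point, $\int_0^1\mathbb P(Z_t\in B_R)\,dt\le C(R+\varepsilon)^{3/2}$.*

*Proof.* Let $I=1+Bv+v^2$. Choose $B$ so that $I<\psi_-$ at $(0,-1)$. Since $\psi_0>0$ off $W$, we can then choose $M$ so that $I<M\psi_0+\psi_-$ on $\{r=1\}$. On a small set $B_{r_1}$ we have $I>M\psi_0+\psi_-+1/2$. Put
$$I_R=R^{1/2}I(v/R),\qquad\Psi_R=M\psi_0+R^{1/4}\psi_-+\psi_+.$$
Then $A_\varepsilon I_R\ge2\lambda R^{-3/2}$.

For $R\ge\varepsilon$, the errors in (3.3) coming from $\psi_0$ are absorbed by the other two terms, because
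$$r^{-1/2}=r^{3/4}\,r^{-5/4},\qquad\varepsilon^2r^{-7/2}\le(\varepsilon/r)^{7/4}R^{1/4}r^{-7/4}.$$
Hence $A_\varepsilon\Psi_R\ge cR^{1/4}r^{-7/4}$ for $C_1\varepsilon\le r\le1/C_1$, if $C_1$ is large.

Let $C_2\varepsilon\le R\le1/C_2$ with $C_2$ large. Define $F=\mathfrak m(I_R,\Psi_R)$ in $B_R$ and $F=\Psi_R$ outside. Then $F=I_R$ on $B_{r_1R}$, and the two definitions agree for $|r-R|\le cR$. After multiplication by a fixed cutoff, $F$ is smooth on $S$ and satisfies
$$|F|\le C,\qquad A_\varepsilon F\ge cR^{-3/2}\mathbf 1_{B_R}-C.$$
Dynkin's formula proves the lemma for these $R$. The other values follow by monotonicity. ∎

**Lemma 3.7.** *If $A_\varepsilon U=g$ and $\|U\|+\|g\|\le1$, then at each turning point there are $a,b$ with $|a|+|b|\le C$ and*
$$|U-a-bv|\le C(r+\varepsilon)^2\quad\text{in }B_{r_0}.$$

*Proof.* A time change on $W$ multiplies $g$ by a bounded factor. We may therefore assume that the wall and bulk diffusion coefficients agree on $W$. Let $e(R)=\inf_{a,b}\sup_{B_R}|U-a-bv|$. We claim that, for some $M$,
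$$e(R)\le\frac12\sup_{1\le\rho\le M}\rho^{-2}e(\rho R)+MR^2\qquad\text{for }M\varepsilon\le R\le r_0/M^2,\ R>0.\tag{3.4}$$

Assume (3.4). Taking the supremum of $e(R)/R^2$ over $R\ge\max(M\varepsilon,\delta)$, and then letting $\delta\to0$, gives $e(R)\le CR^2$ for $R\ge M\varepsilon$. The best coefficients $a,b$ at scales $R$ and $2R$ differ by $O(R^2)$ and $O(R)$ respectively. Summing over dyadic scales proves the lemma.

**Step I. Blow-up.** Suppose (3.4) fails for $M=n$, with data $U_n,R_n,\varepsilon_n$. Subtract the best approximation on $B_{R_n}$, dilate by $R_n$, and divide by $e(R_n)$. The resulting function $w_n$ is at distance $1$ on $B_1$ from the functions $a+bv$. Its dilated generator is $O(1/n)$. The same dyadic summation gives $|w_n|\le C(1+r)^2$ on $B_n$.

Let $Z^n=(x^n,v^n)$ be the dilated process, stopped on leaving $B_{n/2}$. The martingale $v^n$ has jumps at most $1/n$. Since $nR_n\to0$, along a subsequence the rate of its bracket before stopping converges uniformly to a constant $2d>0$.

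By the martingale central limit theorem [22, Theorem 7.1.4], $Z^n$ converges in law whenever its starting points converge. In the limit $Z=(x_t,v_t)$, the component $v_t$ is a Brownian motion of variance $2dt$, and $x_t$ is the reflection at $0$ of $x_0+\int_0^tv_s\,ds$. Burkholder's inequality bounds all moments of $\sup_{s\le t}r(Z_s^n)$. Also,
$$w_n(\zeta)=\mathbb E_\zeta w_n(Z_s^n)+O(s/n).\tag{3.5}$$

**Step II. Compactness.** Near a point of the bulk or of the open wall, use (3.5) with a small time $s=h$. Up to an error that vanishes with $h$, uniformly in $n$, we may cut off $w_n$ and replace $Z^n$ by a process on a torus. By Lemma 3.1, the resulting expectation is within $C_h/n$ of a function with $C^1$ norm at most $C_h$. Hence a subsequence of $w_n$ converges locally uniformly in the bulk and on the open wall, to a function $w$ that is continuous on each of these sets.

For almost every $s$, almost surely, either $x_s>0$, or $x=0$ and $v<0$ throughout a neighbourhood of $s$. Indeed, the times with $x_s=0$ and $v_s\ge0$ form a null set, and the arrival times at the open wall are countable. In the second case, uniformly close paths $Z^n$ move toward the wall with speed bounded below, so they also lie on the wall at time $s$.

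Averaging (3.5) in $s$, we obtain
$$w_n(\zeta_n)\to\frac1t\int_0^t\mathbb E_\zeta w(Z_s)\,ds\qquad\text{whenever }\zeta_n\to\zeta\in\{x\ge0\}.$$
So $w_n$ converges locally uniformly on the closed half-plane. The limit $w$ is continuous, and $w(\zeta)=\mathbb E_\zeta w(Z_t)$ for all $t$.

**Step III. A Liouville property.** We have $|w|\le C(1+r)^2$. The local estimate of Lemma 3.4 for the limit process gives $|\partial_xw|\le C/r$ for $r\ge1$. Start two copies of $Z$ from $(x,v)$ and $(x',v)$ with the same Brownian motion. Reflection does not increase the distance between them. Therefore
$$|w(x,v)-w(x',v)|\le C(1+|x-x'|)\,\mathbb E(1+|v_t|)^{-1}\to0\qquad(t\to\infty).$$
Thus $w$ depends only on $v$, and the bulk equation makes it affine. This contradicts the normalization in Step I. ∎

We now combine these lemmas for $\varepsilon=0$. Apply Lemma 3.4 on the annulus $r\sim R$ to $(u-a-bv)/R^2$, which is bounded by Lemma 3.7. For some $k$ and all regular $u$ with $\|u\|_k\le1$, this gives
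$$|\partial_vu-b|\le Cr\ \text{ in }B_{r_0},\qquad|\sin\theta\,\partial_yu|+|\partial_\theta^2u|+r^2|\partial_\theta^4u|\le C.\tag{3.6}$$

For regular measures, (2.3) and Lemma 3.6 give $|\nu_j|(B_R)\le CR^{3/2}\|\nu\|_{j+1}$. In particular, the turning points carry no mass. The annulus $r\sim R$ has area of order $R^4$ and meets $W$ in a length of order $R$. So Lemma 3.4 gives, for $\|\nu\|_k\le1$,
$$|\partial_\theta^ip|\le Cr^{-5/2-i},\qquad|\partial_\theta^ip_\pm|\le Cr^{1/2-i}\qquad(0\le i\le4).\tag{3.7}$$

## 4. The Fokker–Planck limit

Write $E_t=P_t^\varepsilon-P_t$.

**Theorem 4.1.** *For $0<t_0\le t\le T$ we have $\|E_t\|\le C(t_0,T)\,\omega$. Moreover, the weak solution of the CFPM is unique.*

*Proof.* We may assume that $\omega$ is small. We treat regular test functions, then regular data, then arbitrary data, and finally uniqueness. The fixed integer $k$ may be increased in the first two steps.

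**Step I. Regular test functions.** Let $\|u\|_k\le1$. By (3.6), $u(y,\cdot)$ is bounded in $C^{1,1}$, so $A_\varepsilon u$ is bounded. For $r\ge2\varepsilon$, we expand to fourth order in $\theta$, and the odd moments vanish. Together these give
$$|A_\varepsilon u-u_1|\le C\Big(\frac{\varepsilon^2}{(r+\varepsilon)^2}+\omega\Big).$$
Apply this to $P_su$ in Duhamel's formula
$$E_tu=\int_0^tP^\varepsilon_{t-s}(A_\varepsilon P_su-P_su_1)\,ds.$$
By Lemma 3.6, the dyadic scale $r+\varepsilon\sim R$ contributes at most $C_T\varepsilon^2R^{-1/2}$ to the singular term. Summing over $R\ge\varepsilon$ gives
$$\|E_tu\|\le C_T\,\omega\|u\|_k\qquad(0\le t\le T).\tag{4.1}$$

**Step II. Regular data.** For regular $\nu$ and $A_\varepsilon U=g$, put $\mathcal B(\nu,U)=\langle\nu,g\rangle-\langle\nu_1,U\rangle$. We claim that
$$|\mathcal B(\nu,U)|\le C\omega\|\nu\|_k(\|U\|+\|g\|).\tag{4.2}$$
Normalize both norms to one. Conditioning on the first tumble shows that $U$ is Lipschitz along runs, up to and including arrival at the wall. It also shows that $g$ is given by (2.1) on $W$ and almost everywhere in the bulk.

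Let $U^{(0)}$ be the sum of the four functions $a+bv$ of Lemma 3.7, multiplied by fixed cutoffs. Let $\chi$ be smooth, with $\chi=1$ on $[0,4]$ and $\chi=0$ on $[8,\infty)$. Set
$$U^{(1)}=\chi(r/\varepsilon)(U-U^{(0)}),\qquad U^{(2)}=U-U^{(0)}-U^{(1)}.$$

- **The smooth part.** By (2.3), $\mathcal B(\nu,U^{(0)})=\langle\nu,(A_\varepsilon-A_0)U^{(0)}\rangle=O(\omega)$.

- **The inner part.** On $B_{10\varepsilon}$ we have $U-U^{(0)}=O(\varepsilon^2)$. Its jump term is therefore bounded on $B_{9\varepsilon}$, and by the equation so is its transport term. The transport derivative of $\chi(r/\varepsilon)$ is $O(\varepsilon^{-2})$. Hence $U^{(1)}$ and $A_\varepsilon U^{(1)}$ are bounded and vanish for $r>9\varepsilon$. The remaining set has mass $O(\varepsilon^{3/2})$ for $|\nu|+|\nu_1|$, so $\mathcal B(\nu,U^{(1)})=O(\varepsilon^{3/2})$.

- **The outer part.** We have $|U^{(2)}|\le Cr^2$, and $U^{(2)}=0$ for $r\le4\varepsilon$. In particular, $U^{(2)}$ vanishes at both ends of any tumble that leaves a wall. Integrate by parts in $y$. The transport and arrival terms cancel with those in (3.1), leaving
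$$\mathcal B(\nu,U^{(2)})=\iint U^{(2)}\big[J_\varepsilon^*p-\partial_\theta^2(Dp)\big]+\sum_\pm\int_{W_\pm}U^{(2)}\big[J_{\varepsilon\pm}^*p_\pm-(D_\pm p_\pm)''\big].$$
Expand the product of the kernel and the density to fourth order in $\theta$, and use (3.7). The first bracket is $O(\varepsilon^2r^{-13/2}+\omega r^{-9/2})$, and the second is $O(\varepsilon^2r^{-7/2}+\omega r^{-3/2})$. Therefore
$$|\mathcal B(\nu,U^{(2)})|\le C\int_\varepsilon^1\big(\varepsilon^2r^{-3/2}+\omega r^{1/2}\big)\,dr\le C\omega.$$

This proves (4.2).

Given a Borel function $f$ with $\|f\|\le1$, let $U_s=\int_0^sP^\varepsilon_\sigma f\,d\sigma$. Then $\|U_s\|\le s$, and $A_\varepsilon U_s=P_s^\varepsilon f-f$ has norm at most $2$. For almost every $s$,
$$\mathcal B(\nu_1P_{t-s},U_s)=\frac d{ds}\big[\langle\nu_1P_{t-s},U_s\rangle+\langle\nu P_{t-s},f\rangle\big].$$
Integrating in $s$ gives
$$\langle\nu E_t,f\rangle=\mathcal B(\nu,U_t)+\int_0^t\mathcal B(\nu_1P_{t-s},U_s)\,ds.$$
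By (4.2), we conclude that
$$\|\nu E_t\|\le C_T\,\omega\|\nu\|_k\qquad(0\le t\le T).\tag{4.3}$$

**Step III. Arbitrary data.** By (4.1), (4.3) and Corollary 3.3,
$$\|E_tP_\tau\|+\|P_\tau E_t\|\le C_{\tau,T}\,\omega\qquad(\tau>0,\ 0\le t\le T).\tag{4.4}$$
Apply Lemma 3.2 with $\eta=\omega^{1/(2N)}$. This is allowed because $\varepsilon\le\omega^{2/3}\le\eta^N$. Together with (4.3), it gives $\|P^\varepsilon_\tau E_\tau\|\le C_\tau(\eta^\alpha+\omega^{1/2})$. Since $E_{2\tau}=P_\tau^\varepsilon E_\tau+E_\tau P_\tau$, we obtain
$$\|E_\tau\|\le C_\tau\,\omega^\beta\qquad(0<\tau\le1),$$
with $\beta>0$ independent of $\tau$.

Choose an integer $n\ge\max(1/\beta,t_0)$, put $\tau=t_0/n$, and expand
$$E_{t_0}=(P_\tau+E_\tau)^n-P_\tau^n.$$
The term $E_\tau^n$ is $O(\omega^{n\beta})=O(\omega)$. Every other term contains $P_\tau E_\tau$ or $E_\tau P_\tau$, and is $O(\omega)$ by (4.4). For later times we use $E_t=E_{t_0}P^\varepsilon_{t-t_0}+P_{t_0}E_{t-t_0}$ and (4.4).

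**Step IV. Uniqueness.** Let $n$ satisfy (2.2). There are uniformly bounded periodic functions $\phi_\delta(\theta)$ with $\phi_\delta''\ge\delta^{-1}\mathbf 1_{|\sin\theta|\le\delta}-C$. Testing against them gives
$$\int_0^Tn(s)\{|\sin\theta|\le\delta\}\,ds\le C_T\delta .$$
For regular $u$, subtract $\chi(r/\delta)(u-a-bv)$ at each turning point. The result is smooth on $S$, and by (3.6) its image under $A_0$ is bounded uniformly in $\delta$. Letting $\delta\to0$ extends (2.2) to all regular $u$.

It follows that $s\mapsto\langle n(s),P_{t-s}u\rangle$ has zero derivative. Take $u=P_\tau f$ with $f$ continuous, and let $\tau\to0$. This gives $n(t)=\mu P_t$. ∎

## 5. Convergence to steady state

This section completes the proof of Theorem 2.2.

### 5.1 Exponential convergence and uniformity in time

For the limit process, $\Theta_t=\Theta_0+B(\langle\Theta\rangle_t)$, where $B$ is a Brownian motion and $2\lambda t\le\langle\Theta\rangle_t\le2\Lambda t$. Let $T_1=1+3L/V$. Uniformly in $\Theta_0\in[-\pi,\pi]$, there is a positive probability that
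$$|\Theta_0+B(s)-\pi/2|\le\pi/4\qquad\text{for all }s\in[2\lambda,2\Lambda T_1].$$
On this event, $Z_{T_1}\in\{L\}\times[\pi/4,3\pi/4]$. The wall diffusion killed at $0$ and $\pi$ has a continuous positive transition density. So, for $T=T_1+1$, the measures $P_T(\zeta,\cdot)$ have a common nonzero lower bound on $W_+$. The same holds on $W_-$.

Consequently, $\|\nu P_T\|\le(1-2c)\|\nu\|$ for every measure $\nu$ of zero mass. By Theorem 4.1, $\|\nu P_T^\varepsilon\|\le(1-c)\|\nu\|$ when $\omega$ is small. The contraction principle and the semigroup property give (ii).

Next, $E_{t+T}=E_tP_T^\varepsilon+P_tE_T$, and $\mu E_t$ has zero mass. Hence
$$\|\mu E_{t+T}\|\le(1-c)\|\mu E_t\|+C\omega .$$
Iterating from $t\in[t_0,t_0+T]$ proves (i). Letting $t\to\infty$ gives the upper bound in (iii).

**Remark 5.1.** For regular data, such as smooth densities with compact support in the bulk, (4.3) allows $t_0=0$ in (i), with a constant depending on the data.

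### 5.2 The square-root law

We prove (iv), so here $\varepsilon=0$. The steady state is regular, with $\nu_j=0$ for $j\ge1$. By (3.1), $D_\pm m_\pm$ is concave. It is nonnegative and, by Section 5.1, not identically zero. So it is positive on the open wall.

The mean of a nonnegative concave function $f$ over $(0,2R)$ lies between $f(R)/2$ and $f(R)$. It therefore suffices to show that $m(W\cap B_R)\asymp R^{3/2}$ for small $R$. The upper bound follows from Lemma 3.6. For the lower bound we construct a supersolution.

As in Lemma 3.6, choose $B,M,r_1$ such that $1+Bv<M\psi_0-\psi_+$ on $\{r=1\}$ and $1+Bv>M\psi_0-\psi_++1/2$ on $B_{r_1}$. For $R\ll R_0$, put
$$\Psi=M\psi_0-R^{1/4}\psi_--R_0^{-1/4}\psi_+,\qquad\ell=R_0^{1/2}(1+Bv/R_0).$$
By (3.3), we can fix $R_0$ so small that $A_0\Psi\le-cr^{-5/4}$ for $0<r\le2R_0$.

The polynomial $q=x-v^3/6-v^2/4+v$ satisfies $\mathcal Lq=-1/2$. It is positive on the sides $v=1$, $v=-4$ and $x=2$ of the box $\Omega=[0,2)\times(-4,1)$. For large $B'$, the function $I=-1+B'q$ thus exceeds $M\psi_0-\psi_-$ on these sides. Near the origin it is smaller than $M\psi_0-\psi_-$.

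Let $G_1$ be the smoothed minimum of $R^{1/2}I(x/R^3,v/R)$ and $\Psi$ in the dilated box, and let $G_1=\Psi$ outside it. For small $R$, the function $G_1$ is smooth and
$$A_0G_1\le CR^{-3/2}\mathbf 1_{W\cap B_{4R}}-c\qquad\text{in }B_{2R_0}.$$

Finally, let $G$ be the smoothed minimum of $G_1-\ell$ and $0$ in $B_{R_0}$. It vanishes near $\{r=R_0\}$, so we extend it by zero. It equals $G_1-\ell$ on $B_{r_1R_0}$. Since $A_0\ell=0$,
$$0=\langle m,A_0G\rangle\le CR^{-3/2}m(W\cap B_{4R})-c\,m(B_{r_1R_0}).$$
The last mass is positive and independent of $R$. This proves (iv).

### 5.3 Optimality of the rate

Let $I=\{L\}\times(0,\delta\varepsilon)$ with $0<\delta<1$. For the stationary CRTM, the expected numbers of entries into $I$ and exits from $I$ per unit time are equal. Every exit requires a tumble. Counting only the entries by a tumble on $W_+$, we get
$$C\,m^\varepsilon(I)\ge\int_{W_+}\int_{-1}^1K_{\varepsilon+}(\theta,z)\,\mathbf 1_{\{0<\theta+\varepsilon z<\delta\varepsilon\}}\,dz\,dm^\varepsilon .$$
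Replacing $m^\varepsilon$ by $m$ on both sides costs at most $C\|m^\varepsilon-m\|$.

By (iv), $m(I)\le C(\delta\varepsilon)^{3/2}$. Again by (iv), the right-hand side computed with $m$ is at least
$$c\,\delta\varepsilon^{3/2}\int_{-1}^0|z|^{1/2}\big(K_{\varepsilon+}(0,z)-C\varepsilon\big)\,dz\ \ge\ c\,\delta\varepsilon^{3/2}(\lambda-C\varepsilon).$$
For small $\varepsilon$, we conclude that
$$C\|m^\varepsilon-m\|\ge(c\delta-C\delta^{3/2})\,\varepsilon^{3/2}.$$
A small fixed $\delta$ gives the lower bound in (iii). Theorem 2.2 is proved. ∎

## 6. Conclusion

The CFPM approximates the CRTM to order $\varepsilon^{3/2}$ in total variation, uniformly for $t\ge t_0$. The estimate covers the bulk density and both wall densities, and hence the aggregated mass computed numerically in [1]. No admissible kernel gives a better order, because tumbles of size $\varepsilon$ cannot reproduce the square-root profile at the turning points. We have not optimized the dependence on $t_0$ or the number of derivatives required in (A2).

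## Appendix: Proof of Lemma 3.1

Let $F_t=Q_t^\varepsilon-Q_t$. All times are at most $1$, and $N$ denotes a fixed exponent that may change from line to line.

By (A1) and (A2), $J_\varepsilon^*1=O(1)$. So both semigroups and their adjoints are uniformly bounded on $L^1$, $L^2$ and $L^\infty$. The semigroups $Q_t$ and $Q_t^*$ are also bounded on $C^4$, by differentiation of the stochastic flow. Taylor's and Duhamel's formulas give
$$\|F_t\phi\|+\|F_t^*\phi\|\le C\varepsilon^2\|\phi\|_{C^4}.\tag{A.1}$$
By the bound on $q_s$, both $F_tQ_s$ and $Q_sF_t$ therefore have norm at most $C\varepsilon^2s^{-N}$, on bounded functions and on $L^2$. The assumption on $b$ gives
$$\sup_{a\in\mathbb R}\big|\{\theta:|b(\theta)-a|\le\delta\}\big|\le C\delta^{1/2}.\tag{A.2}$$

**First step: an estimate in $L^2$.** Let $\|f\|_{L^2}=1$ and $u=Q_t^\varepsilon f$. The energy identity gives
$$\int_0^1\frac1{\varepsilon^2}\iiint K_\varepsilon\,|u(t,y,\theta+\varepsilon z)-u(t,y,\theta)|^2\,dz\,d\theta\,dy\,dt\le C.$$
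On every ball of a fixed small radius, (A2) and (A3) give $K_\varepsilon\ge c\mathbf 1_\Sigma(z)$ for some $\Sigma\subset[-1,1]$ with $|\Sigma|\ge c$. Such sets satisfy $\int_\Sigma(1-\cos sz)\,dz\ge c\min(s^2,1)$.

Put $\ell=\varepsilon^{-1/100}$. A partition of unity and Plancherel's theorem show that the part of $u$ with angular frequencies $|k|>\ell$ has space-time $L^2$ norm at most $C/\ell$.

For the frequencies in $y$ we use velocity averaging, as in [23]. Let $w$ be $u$ times a time cutoff supported in $(0,h)$ and equal to $1$ on $[h/3,2h/3]$. Then
$$(\partial_t-b\partial_y)w=g,\qquad\|g\|_{L^2_{t,y}H_\theta^{-2}}\le C/h.$$
Let $(\sigma,\xi)$ be dual to $(t,y)$. Put $\rho=|\sigma|+|\xi|$ and $a=(\sigma-\xi b)/\rho$, so that $i\rho a\hat w=\hat g$. Split each angular Fourier coefficient with a smooth cutoff at $|a|\sim\delta$. Use (A.2) where $a$ is small, and the equation elsewhere. This gives
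$$|\hat w(\sigma,\xi,k)|\le C\delta^{1/4}\|\hat w(\sigma,\xi,\cdot)\|_{L^2}+C\frac{1+k^2}{\delta^3\rho}\|\hat g(\sigma,\xi,\cdot)\|_{H^{-2}}.$$
With $\delta=\ell^{-6}$, the part of $w$ with $|k|\le\ell$ and $|\xi|\ge\ell^{22}$ has norm at most $C/(h\ell)$.

Hence, for some $s\in[h/3,2h/3]$, the function $u(s)$ is within $Ch^{-3/2}/\ell$ in $L^2$ of a trigonometric polynomial with $C^4$ norm at most $C\ell^{100}=C/\varepsilon$. Since $F_hf=F_{h-s}u(s)+Q_{h-s}F_sf$, (A.1) yields
$$\|F_h\|_{L^2\to L^2}\le C\varepsilon^{1/100}h^{-N}.\tag{A.3}$$

**Second step: a density after two tumbles.** Start from $\zeta=(y,\theta)$. Let $T_1<T_2$ be the first two tumble times, and let $\theta_1$ be the angle between them. The triple $(T_1,T_2,\theta_1)$ has density at most $C\varepsilon^{-5}$.

Discard the events $T_2>h$ and $|b(\theta_1)-b(\theta)|\le\varepsilon^4$. By (A.2), their total probability is at most $C\varepsilon/h$. On the remaining event,
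$$Y_{T_2}=y+b(\theta)T_1+b(\theta_1)(T_2-T_1)$$
has derivative at least $\varepsilon^4$ in modulus with respect to $T_1$. So $(T_2,Y_{T_2},\theta_1)$ has density at most $C\varepsilon^{-9}$ there. The second tumble and the later evolution multiply this bound by a constant.

Thus $Q_h^\varepsilon(\zeta,\cdot)$ is the sum of a density bounded by $C\varepsilon^{-9}$ and a measure of mass at most $C\varepsilon/h$.

**Third step: iteration.** Let $n=1000$ and $\tau=h/(n+1)$. Expanding $(Q_\tau+F_\tau)^n$ shows that $F_h-Q_\tau^\varepsilon F_\tau^n$ is a finite sum of products containing $F_\tau Q_\tau$ or $Q_\tau F_\tau$. Its norm is at most $C\varepsilon^2h^{-N}$. By the second step and (A.3),
$$\|Q_\tau^\varepsilon F_\tau^n\|\le C\varepsilon^{-9}\big(\varepsilon^{1/100}h^{-N}\big)^{n}+C\varepsilon/h\le C\varepsilon h^{-N_0},$$
if $N_0$ is large enough. ∎
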